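\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qst}[thm]{Question}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{A short proof of the threshold for the\\ Client-Waiter $H$-game on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Client-Waiter $H$-game with bias $q$, Waiter repeatedly offers at most $q+1$ unclaimed edges of a graph and Client keeps one of them. Client wins if he ends up with a copy of $H$. Dean and Krivelevich proved that on $G_{n,p}$ the threshold for Client's win is $n^{-1/m_2(H)}$ for every fixed $q$ and every graph $H$ containing a cycle, apart from an exception caused by triangles when $q=1$. We give a short proof of their theorem, which uses nothing beyond the inequalities of Markov, Chebyshev and Janson. Client plays greedily, and Waiter plays one of two simple strategies that keep Client's graph sparse. The proof also covers the corresponding Maker-Breaker game.
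\end{abstract}

\section{Introduction}
In a positional game two players divide between them the elements of a finite set $X$, called the \emph{board}. The outcome is decided by a family $\cl{F}$ of subsets of $X$, called the \emph{winning sets}. The subject grew out of works such as those of Lehman \cite{Lehman} and of Erd\H{o}s and Selfridge \cite{ES}; the books \cite{Beck08,HKSS} give a broad account.

We consider two kinds of games, each with a positive integer parameter $q$, the \emph{bias}. In the \textbf{Maker-Breaker} game a turn consists of Maker claiming one free element and then Breaker claiming $q$ of them (or all, if fewer remain). In the \textbf{Client-Waiter} game $CW(X,\cl{F},q)$, which originates in the work of Beck \cite{Beck02}, a turn consists of Waiter offering a nonempty set of at most $q+1$ free elements. Client keeps one of these and the others go to Waiter. Play continues until no element is free. Maker, respectively Client, wins if he then owns a whole winning set, and loses otherwise. In the \emph{$H$-game} $CW(G,H,q)$ the board is the edge set of a graph $G$, and the winning sets are the edge sets of the copies of $H$ in $G$.

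For a graph $J$ with $v_J$ vertices and $e_J$ edges put $d_2(J)=(e_J-1)/(v_J-2)$ if $v_J\geq3$, and $d_2(J)=0$ otherwise. The \emph{maximum density} and the \emph{maximum 2-density} are
\[ m(G)=\max_{J\subseteq G,\ v_J\geq 1}\frac{e_J}{v_J},\qquad m_2(H)=\max_{J\subseteq H}d_2(J). \]
A graph $H$ is \emph{strictly 2-balanced} if $d_2(J)<d_2(H)$ for all its proper subgraphs $J$. Our subject is the following theorem of Dean and Krivelevich on the binomial random graph $G_{n,p}$.

\begin{thm}[Theorem 1.7 in \cite{DK}]\label{thm:main}
Let $q$ be a positive integer and let $H$ be a graph containing a cycle. If $q=1$, assume in addition that $H$ has a strictly 2-balanced subgraph $H'\neq K_3$ with $d_2(H')=m_2(H)$. Then for some $c,C>0$, depending only on $H$ and $q$,
\[ \lim_{n\to\infty}\Pr[\text{Client wins }CW(G_{n,p},H,q)]=\begin{cases}1,& p\geq Cn^{-1/m_2(H)},\\ 0,& p\leq cn^{-1/m_2(H)}.\end{cases} \]
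\end{thm}

We give a short and complete proof of Theorem~\ref{thm:main}. Above the threshold, Client always takes the offered edge that is best for a random continuation of the game, and Janson's inequality shows that this wins. Below the threshold, the board breaks into independent pieces of maximum density at most $m_2(H)$. On each piece Waiter keeps Client's graph too sparse to contain $H$.

The argument for Client also allows the bias to grow with $n$. As usual, \emph{w.h.p.} means with probability tending to $1$ as $n\to\infty$.

\begin{prop}\label{prp:client}
For every graph $H$ containing a cycle there is $C_0>0$ such that, for every $q=q(n)$ and every $p\geq C_0\,q\,n^{-1/m_2(H)}$, w.h.p.\ Client wins $CW(G_{n,p},H,q)$.
\end{prop}

For such $H$, the case $p=1$ removes the logarithmic factor from Proposition 1.6 of \cite{DK}.

\subsection{Related results}
Games on random graphs were introduced by Stojakovi\'c and Szab\'o \cite{SS}. For the unbiased Maker-Breaker game, the analogue of Theorem~\ref{thm:main} is due to Nenadov, Steger and Stojakovi\'c \cite{NSS}, following the work of M\"uller and Stojakovi\'c \cite{MS} on cliques.

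The proof in \cite{DK} derives the 1-statement from a form of the K\L R conjecture \cite{CGSS}, while \cite{NSS} uses hypergraph containers. For the 0-statement, \cite{DK} relies on a lemma from \cite{NSS} that bounds the components of the so-called $H$-core. Sparse boards are then handled by a case analysis involving minimum degrees, Hall's theorem, the Nash-Williams theorem and a separate argument for $K_4$. The triangle requires a second notion of core, a second probabilistic analysis, and an inspection of the neighbourhoods in 4-regular graphs. We need no containers, regularity, cores or decomposition theorems. Our single probabilistic argument for the 0-statement covers the triangle, and $K_4$ needs no special treatment.

Several of our ideas have earlier sources. Combining random play with Janson's inequality is due to Bednarska and \L uczak \cite{BL}, and it is remarked in \cite{NSS} that their approach also works for Maker on $G_{n,p}$. Theorem~\ref{thm:greedy} below puts this idea in the form of a potential argument in the style of \cite{ES}. Nenadov \cite{Nenadov} uses the same conditional probability as a potential in the Waiter-Client game, where the builder is the player who makes the offers.

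Theorem~\ref{thm:sparse} belongs to the theory of games on matroids. See Lehman \cite{Lehman}, Bednarska and Pikhurko \cite{BP}, and, for the Client-Waiter rules, Csernenszky, M\'andity and Pluh\'ar \cite{CMP}. We prove it directly, by a standard uncrossing argument. Our point is that it alone deals with every strictly 2-balanced $H$ with a cycle other than the triangle. Matroids were applied to a related Ramsey problem by Kuperwasser, Samotij and Wigderson \cite{KSW}. In Theorem~\ref{thm:forest} the reduction to 4-regular graphs is taken from \cite{DK}, and one edge contraction replaces the case analysis that follows it there.

Finally, Proposition~\ref{prp:clusters} and the exploration used to prove it are adapted from the probabilistic lemma of Kuperwasser and Samotij \cite{KS}; see also Nenadov and Steger \cite{NS}. We make two changes. We stop exploring as soon as the density is too high, which removes the cut-off at $\log n$ vertices. We also use a monotonicity observation to bound the maximum density of a cluster, where \cite{KS} bounds its overall density.

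\subsection{Preliminaries}
For a set $U$ of vertices of $G$, we write $e_G(U)$ for the number of edges that $U$ \emph{spans}, that is, edges with both ends in $U$. During a game, $e_C(U)$ and $e_F(U)$ count those among them that are Client's and those that are still free. For a finite set $X$, the random subset $X_r$ contains each element independently with probability $r$. We quote one result.

\begin{thm}[Janson's inequality; see Theorem 2.14 in \cite{JLR}]\label{thm:janson}
Let $\cl{F}$ be a nonempty family of nonempty subsets of a finite set $X$, and let $0<\rho\leq1$. Put
\[ \mu=\sum_{A\in\cl{F}}\rho^{|A|},\qquad \Delta=\sum_{A\in\cl{F}}\ \sum_{B\in\cl{F}:\,A\cap B\neq\emptyset}\rho^{|A\cup B|}, \]
where $B=A$ is allowed. Then $\Pr[X_\rho\text{ contains no set of }\cl{F}]\leq\exp(-\mu^2/(2\Delta))$.
\end{thm}

Section~\ref{sec:tools} contains one strategy for Client and two for Waiter. In Section~\ref{sec:random} we apply them to prove Proposition~\ref{prp:client} and Theorem~\ref{thm:main}, and then adapt them to the Maker-Breaker game. Section~\ref{sec:final} closes with a question.

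\section{Game-Theoretic Tools}\label{sec:tools}
Our first tool says that Client wins if a sparse random subset of the board is sufficiently likely to contain a winning set.

\begin{thm}\label{thm:greedy}
Let $\cl{F}$ be a family of subsets of a finite set $X$, let $q$ be a positive integer and let $0<r\leq1/(q+1)$. If
\[ \Pr[X_r\text{ contains no set of }\cl{F}]<\exp(-qr^2|X|), \]
then Client wins $CW(X,\cl{F},q)$.
\end{thm}
\begin{proof}
At any position let $R$ contain each free element independently with probability $r$. Let $\Psi$ be the probability of \emph{failure}, the event that the union of $R$ and Client's elements contains no set of $\cl{F}$.

Suppose Waiter offers a set $W$ of size $s$. For $x\in W$ let $\Psi_x$ be the probability of failure given $R\cap W=\{x\}$. This is exactly the new value of $\Psi$ if Client takes $x$. Client takes an $x$ that minimizes $\Psi_x$. Failure is a decreasing event, so its probability given $R\cap W=\emptyset$ is also at least $\Psi_x$. Hence
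\[ \Psi\geq\Pr[|R\cap W|\leq1]\cdot\Psi_x\geq\left(1-\binom{s}{2}r^2\right)\Psi_x\geq\exp(-sqr^2)\,\Psi_x, \]
where we used $\binom s2r^2\leq sqr^2/2\leq 1/2$, and $1-z\geq\exp(-2z)$ for $0\leq z\leq1/2$.

The sizes of the offers add up to $|X|$, so over the whole game $\Psi$ grows by a factor of at most $\exp(qr^2|X|)$. Thus $\Psi<1$ at the end. No element is free by then, so Client owns a set of $\cl{F}$.
\end{proof}

The next tool lets Waiter halve a linear bound on the number of edges in all vertex sets at once.

\begin{thm}\label{thm:sparse}
Let $k,\ell$ be integers and let $G$ be a graph with $e_G(U)\leq2(k|U|-\ell)$ for all vertex sets $U$ of size at least two. Offering at most two edges per turn, Waiter can ensure that at the end of the game $e_C(U)\leq k|U|-\ell$ for all these sets.
\end{thm}
\begin{proof}
For $|U|\geq2$ define the \emph{slack}
\[ \sigma(U)=2(k|U|-\ell)-2e_C(U)-e_F(U). \]
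All slacks are nonnegative at the start, and it suffices to keep them so. When an edge spanned by $U$ is claimed, $\sigma(U)$ falls by one if the edge goes to Client and rises by one if it goes to Waiter.

Suppose all slacks are nonnegative, and call $U$ \emph{tight} if $\sigma(U)=0$. Every edge is spanned by at least as many of the sets $U\cap U'$, $U\cup U'$ as of the sets $U$, $U'$. So if $|U\cap U'|\geq2$, then
\[ \sigma(U\cap U')+\sigma(U\cup U')\leq\sigma(U)+\sigma(U'). \]
In particular, two tight sets that span a common edge have a tight intersection.

If no tight set spans a free edge, Waiter can safely offer any single free edge. Otherwise let $T$ be minimal among the tight sets that span a free edge. Since $\sigma(T)=0$, the number $e_F(T)$ is even, so $T$ spans two free edges $f$ and $g$. Waiter offers these two; say Client takes $f$. The slack falls only for sets $U$ that span $f$ but not $g$, and it falls by one. No such $U$ was tight, since otherwise $U\cap T$ would contradict the minimality of $T$. So all slacks remain nonnegative.
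\end{proof}

The last tool is meant for the triangle.

\begin{thm}\label{thm:forest}
Let $G$ be a graph with $m(G)\leq2$. Offering at most three edges per turn, Waiter can ensure that Client's graph is a forest.
\end{thm}
\begin{proof}
We use induction on $v_G$, the case $v_G=1$ being trivial. Suppose $V(G)$ splits into two nonempty parts with at most three edges between them. Then Waiter plays on each part by induction, and offers the edges between the parts, if there are any, in one turn. Client gets two disjoint forests joined by at most one edge.

So assume that every cut has at least four edges. Then all degrees are at least four, and $e_G\leq2v_G$ forces $G$ to be 4-regular. Hence $e_G(U)\leq(4|U|-4)/2=2|U|-2$ for every nonempty $U\subsetneq V(G)$.

Waiter offers any three edges; say Client takes $xy$. Now $e_F(U)\leq2|U|-3$ for every $U$ containing both $x$ and $y$. Indeed, $V(G)$ has lost three free edges, and any smaller such set has lost $xy$. Let $M$ be the loopless multigraph obtained from the free edges by identifying $x$ with $y$. Any $u\geq1$ vertices of $M$ span at most $2u-1$ edges, so one of them lies in at most three of those edges. We can therefore order $V(M)$ so that each vertex has at most three edges to later vertices.

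For each vertex that has such edges, Waiter offers all of them in one turn. Client gets no cycle of $M$, not even one of length two, because the two edges at its earliest vertex were offered together. So contracting $xy$ turns Client's graph into a forest, which means that it is itself a forest.
\end{proof}

\section{The $H$-Game on $G_{n,p}$}\label{sec:random}
Throughout this section $H$ contains a cycle and $\alpha=m_2(H)$, so $\alpha>1$. We assume that $H$ has no isolated vertices, since deleting them affects neither $\alpha$ nor, for large $n$, the game.

\subsection{Client's side}
We begin with the usual application of Janson's inequality to subgraphs.

\begin{lem}\label{lem:janson}
There is $a=a(H)\in(0,1)$ such that $\Pr[G_{n,\rho}\text{ is $H$-free}]\leq\exp(-an^2\rho)$ whenever $n\geq v_H$ and $\rho\geq n^{-1/\alpha}$.
\end{lem}
\begin{proof}
Write $v=v_H$ and apply Theorem~\ref{thm:janson} to the edge sets of the copies of $H$ in $K_n$. We have $\mu\geq(n/v)^v\rho^{e_H}$. Fix a copy $A$, and let $J\subseteq A$ be the graph formed by a nonempty set of its edges. Then $e_J-1\leq\alpha(v_J-2)$, and so $n^{v_J}\rho^{e_J}\geq n^2\rho$. At most $v^vn^{v-v_J}$ copies of $H$ contain $J$. Summing over $A$ and $J$ gives
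\[ \Delta\leq\sum_A\rho^{e_H}\sum_{J}v^vn^{v-v_J}\rho^{e_H-e_J}\leq\mu\cdot2^{e_H}v^v\cdot\frac{n^v\rho^{e_H}}{n^2\rho}\leq2^{e_H}v^{2v}\cdot\frac{\mu^2}{n^2\rho}. \]
So we may take $a=2^{-e_H-1}v^{-2v}$.
\end{proof}

\begin{proof}[\bfseries Proof of Proposition~\ref{prp:client} and of the 1-statement of Theorem~\ref{thm:main}]
Put $C_0=2/a$, $r=a/(2q)$ and $\rho=rp$. Then $r\leq1/(q+1)$ and $\rho\geq n^{-1/\alpha}$, so $n^2\rho\to\infty$. Let $G=G_{n,p}$, and let $\psi(G)$ be the probability, given $G$, that $E(G)_r$ contains no copy of $H$. By Lemma~\ref{lem:janson},
\[ \EE[\psi(G)]=\Pr[G_{n,\rho}\text{ is $H$-free}]\leq\exp(-an^2\rho). \]
By Markov's inequality, w.h.p.\ $\psi(G)<\exp(-an^2\rho/2)$. By Chebyshev's inequality, w.h.p.\ $e_G\leq n^2p$, and then $qr^2e_G\leq an^2\rho/2$. Hence w.h.p.\ $\psi(G)<\exp(-qr^2e_G)$, and Client wins by Theorem~\ref{thm:greedy}. In Theorem~\ref{thm:main} we can take $C=C_0q$.
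\end{proof}

\subsection{Waiter's side}
Waiter only has to prevent some subgraph $H'$ of $H$ with $d_2(H')=\alpha$. If $q=1$ we take the subgraph given by the hypothesis. If $q\geq2$ we take a minimal one, which is strictly 2-balanced. In both cases $H'$ contains a cycle, as $\alpha>1$, and has no isolated vertices, as deleting one would increase $d_2$. Replacing $H$ by $H'$, we assume from now on that
\[ H\text{ is strictly 2-balanced},\qquad e_H=\alpha(v_H-2)+1,\qquad\text{and } H\neq K_3\text{ or }q\geq2. \]

\begin{prop}\label{prp:waiter}
Waiter wins $CW(G,H,q)$ on every graph $G$ with $m(G)\leq\alpha$.
\end{prop}
\begin{proof}
If $H=K_3$, then $\alpha=2$ and $q\geq2$, so Theorem~\ref{thm:forest} applies. Otherwise $v_H\geq4$, and by Theorem~\ref{thm:sparse} it suffices to find integers $k,\ell$ with
\[ e_H>kv_H-\ell\qquad\text{and}\qquad\min\left\{\binom u2,\ \alpha u\right\}\leq2(ku-\ell)\quad\text{for all integers }u\geq2. \]
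\begin{enumerate}[label=(\alph*)]
\item If $\alpha\leq3/2$, take $k=\ell=1$. Since $\alpha>1$ we have $e_H>v_H-1$. Also $\binom u2\leq2(u-1)$ for $u\leq4$, and $3u/2\leq2(u-1)$ for $u\geq4$.
\item If $3/2<\alpha\leq2$, take $k=1$ and $\ell=0$. Then $e_H>3v_H/2-2\geq v_H$ and $\alpha u\leq2u$.
\item If $\alpha>2$, take $k=\lceil\alpha\rceil-1\geq2$ and $\ell=2k-1$, so that $ku-\ell=k(u-2)+1$. Since $\alpha>k$ we have $e_H>kv_H-\ell$. For $u<4k$ we have $\binom u2=\frac{u+1}{2}(u-2)+1\leq2k(u-2)+1$. For $u\geq4k$ we have $\alpha u\leq(k+1)u\leq2ku-u\leq2k(u-2)$.\qedhere
\end{enumerate}
\end{proof}

Call two edges of a graph $G$ \emph{linked} if they lie in a common copy of $H$. The transitive closure of this relation partitions $E(G)$ into classes, where an edge in no copy forms a class by itself. The subgraphs formed by these classes, without isolated vertices, are the \emph{clusters} of $G$. Each copy of $H$ lies within a single cluster.

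\begin{prop}\label{prp:clusters}
There is $c=c(H)>0$ such that if $p\leq cn^{-1/\alpha}$, then w.h.p.\ every cluster $K$ of $G_{n,p}$ has $m(K)\leq\alpha$.
\end{prop}
\begin{proof}
For a graph $S$ define the integer
\[ \varphi(S)=(e_H-1)v_S-(v_H-2)e_S, \]
which is negative exactly when $e_S>\alpha v_S$. We have $\varphi(H)=\varphi(K_2)=2e_H-v_H>0$. Since $H$ is strictly 2-balanced, every proper subgraph $J\subset H$ with $v_J\geq3$ satisfies
\[ \varphi(J)-\varphi(H)=(e_H-1)(v_J-2)-(v_H-2)(e_J-1)\geq1. \]
An \emph{extension} of $S$ is a copy $A$ of $H$ with an edge in $S$ and an edge outside $S$. It is \emph{regular} if it shares exactly two vertices with $S$, and \emph{degenerate} otherwise. The identity $\varphi(S\cup A)=\varphi(S)+\varphi(H)-\varphi(S\cap A)$ shows that
\begin{equation}\label{eq:monotone}
\varphi(S\cup A)=\varphi(S)\ \text{ if $A$ is regular},\qquad\varphi(S\cup A)\leq\varphi(S)-1\ \text{ if $A$ is degenerate}.
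\end{equation}

Let $K$ be a cluster with $m(K)>\alpha$, so that $\varphi$ is negative on some subgraph of $K$. Every proper subgraph of $K$ with at least one edge has an extension in $K$, by the definition of a cluster. Adding extensions until all of $K$ is reached, we see from \eqref{eq:monotone} that $\varphi(K)<0$.

We now explore $K$, maintaining a subgraph $S$ and a queue of edges. At first both consist of one edge of $K$. As long as $\varphi(S)\geq0$, we look at the first edge $f$ of the queue and make the following step.
\begin{itemize}
\item If some extension $A\subseteq K$ of $S$ contains $f$, add $A$ to $S$ and append the new edges to the queue.
\item Otherwise, remove $f$ from the queue.
\end{itemize}
While $\varphi(S)\geq0$ we have $S\neq K$, so $S$ has an extension in $K$. Its edges in $S$ cannot have been removed, so the queue is not empty. The process therefore ends with a graph $S\subseteq K$ satisfying $\varphi(S)\leq-1$. If this graph has $s$ edges, there were at most $2s$ steps, since each step adds an edge to the queue or removes one. By \eqref{eq:monotone}, at most $2e_H-v_H+1\leq2e_H$ degenerate extensions were used.

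We next count the possible outcomes with $s$ edges, up to isomorphism. Label the vertices of $H$. Number the vertices of $S$ in order of arrival, breaking ties by their labels in $H$, and append new edges to the queue in lexicographic order. Record each step by one of $2e_H+2$ symbols: ``removal'', ``degenerate'', or, for a regular extension, the oriented edge of $H$ that is mapped to $f$. For a degenerate extension also record, for each vertex of $H$, either the number of its image or the fact that the image is new. This extra record has at most $(2s+1)^{v_H}\leq3^{sv_H}$ possible values. The records determine the numbered graph and the queue after every step. Padding the sequence of symbols with blanks to length $2s$, we find that there are at most $L^s$ outcomes, where $L=(2e_H+3)^2\,3^{2e_Hv_H}$.

Each outcome $S$ with $s$ edges appears in $G_{n,p}$ with probability at most
\[ n^{v_S}p^s\leq c^sn^{\varphi(S)/(e_H-1)}\leq c^sn^{-1/(e_H-1)}. \]
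Take $c=1/(2L)$. The probability that some cluster has maximum density above $\alpha$ is then at most $\sum_{s\geq1}(Lc)^sn^{-1/(e_H-1)}=n^{-1/(e_H-1)}=o(1)$.
\end{proof}

\begin{proof}[\bfseries Proof of the 0-statement of Theorem~\ref{thm:main}]
Let $c$ be as in Proposition~\ref{prp:clusters}, so that w.h.p.\ all clusters of $G_{n,p}$ have maximum density at most $\alpha$. Waiter plays on the clusters one after another, and wins on each of them by Proposition~\ref{prp:waiter}. Every copy of $H$ lies within one cluster, so Client claims none.
\end{proof}

\subsection{The Maker-Breaker game}
It is noted in \cite{DK} that Theorem~\ref{thm:main} also holds with Maker and Breaker in place of Client and Waiter. Our proof gives this too, after the following changes to the strategies. We use the standard fact that extra elements never harm Breaker.

In Theorem~\ref{thm:greedy}, assume that $r\leq1/(2q+2)$ and replace $qr^2$ in the hypothesis by $3qr^2$. Maker takes the free element $x$ that minimizes $\Pr[\text{failure}\mid x\in R]$. Let $W$ be the set of the $s\leq q+1$ elements claimed in this turn by both players. For every $z\in W$,
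\[ \Psi_z\geq\Pr[\text{failure}\mid z\in R]\geq\Pr[\text{failure}\mid x\in R]\geq(1-r)^q\,\Psi_x\geq(1-qr)\Psi_x. \]
Therefore
\[ \Psi\geq\big(\Pr[|R\cap W|\leq1]-sr\cdot qr\big)\Psi_x\geq\left(1-\tfrac32sqr^2\right)\Psi_x\geq\exp(-3sqr^2)\,\Psi_x, \]
and Maker wins as Client did. The 1-statement follows with $r=a/(6q)$ and $C_0=6/a$.

In Theorem~\ref{thm:sparse}, suppose Maker claims an edge $f$. If no set that was tight before this move spans $f$, all slacks stay nonnegative. Otherwise the intersection of all such sets was tight, so by parity it spans another free edge. Breaker claims that edge and restores their slacks.

In Theorem~\ref{thm:forest}, whenever Waiter would offer the edges of a cut, or the edges from a vertex to later vertices, Breaker answers Maker's first move in that set by claiming the rest of it. In the 4-regular case $xy$ is Maker's first edge, and Breaker claims any two other edges. Finally, wherever Waiter plays on several boards in succession, Breaker replies on the board where Maker has just moved.

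\section{Final words}\label{sec:final}
We have reduced Theorem~\ref{thm:main} to three short strategies, one application of Janson's inequality and one union bound. The two sides of the proof treat the bias differently. Client's constant $C$ is linear in $q$, whereas Waiter never offers more than three edges and his constant $c$ does not grow with $q$. The argument thus leaves the following open.

\begin{qst}
Let $H$ contain a cycle. Is there $c_0=c_0(H)>0$ such that, for every fixed $q\geq2$, w.h.p.\ Waiter wins $CW(G_{n,p},H,q)$ whenever $p\leq c_0\,q\,n^{-1/m_2(H)}$?
\end{qst}

\end{document}
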